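\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PSU}{\mathit{PSU}}
\DeclareMathOperator{\im}{im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The CR Killing operator as a first BGG operator]{A short proof that the CR Killing operator\\ is a first Bernstein--Gelfand--Gelfand operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 53B15, 53D10, 58H15.}

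\begin{document}

\begin{abstract}
Matsumoto showed that, for a compatible almost CR structure, the first BGG operator of the
modified adjoint tractor connection is the CR Killing operator. His proof rests on the
determination of the normal Weyl form. We derive the theorem from a single observation:
along $H^{1,0}$ and modulo $H^{1,0}$, the modified connection is the Lie bracket of vector fields.
No component of the Cartan connection or of its curvature has to be solved for, and normality
is never used. We also show directly that the unmodified connection gives a different operator
wherever the Nijenhuis tensor is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

The BGG (Bernstein--Gelfand--Gelfand) construction of \v{C}ap--Slov\'ak--Sou\v{c}ek \cite{CSS}
and Calderbank--Diemer \cite{CD} turns a suitable connection on a tractor bundle of a parabolic
geometry into a sequence of invariant differential operators. These operators are defined
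implicitly. To recognize one of them, one usually begins by expressing the Cartan connection
in terms of the underlying structure. This article treats a case in CR geometry where that
step can be left out.

Let $(M,H,J)$ be a contact manifold with a compatible almost CR structure, which need not be
integrable. The \emph{CR Killing operator} of Matsumoto \cite{M22},
\[
  D\colon \Re\cE(1,1)\to\Re\bigl(\cE_{(\alpha\beta)}(1,1)\oplus\cE_{(\conj\alpha\conj\beta)}(1,1)\bigr),
\]
measures the infinitesimal change of $J$ along contact vector fields. In the notation of
Section~\ref{sec:prelim}, its two components are
\begin{equation}\label{eq:D}
  (Df)_{\alpha\beta}
  =i\nabla_{(\alpha}\nabla_{\beta)}f-A_{\alpha\beta}f+iN_{(\alpha\beta)\gamma}\nabla^\gamma f
\end{equation}
and the complex conjugate. Our aim is to give a short proof of the main theorem of \cite{M22},
which we state without the assumption of normality made there.

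\begin{thm}\label{thm:main}
Let $\dim M=2n+1\ge3$, and let $(\cG,\omega)$ be any regular parabolic geometry of type
$(\PSU(n+1,1),P)$ inducing $(H,J)$, for instance the normal one. If $\tilde\nabla$ is its
modified adjoint tractor connection, then the first BGG operator of $\tilde\nabla$ satisfies
$D_0^{\tilde\nabla}=D$.
\end{thm}

Two signs differ from those printed in \cite{M22}. The sign of the last term of \eqref{eq:D}
corrects a misprint, and our identification of the target of $D_0^{\tilde\nabla}$ with that of
$D$ is the negative of the one used there. Remark~\ref{rem:signs} shows that both changes are
needed for the equality to hold literally.

The proof in \cite{M22} solves the normality condition for the Weyl form of a contact form,
through homogeneity two. It then computes the standard and the adjoint tractor connections and
the splitting operator, and finally adds the curvature term of $\tilde\nabla$, which cancels a
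divergence of the Nijenhuis tensor. We replace all of this by the congruence
\begin{equation}\label{eq:key}
  \Pi(\tilde\nabla_Zs)\equiv[Z,\Pi s]\mod H^{1,0},
\end{equation}
where $s$ is an adjoint tractor, $\Pi s$ is its underlying vector field, and $Z$ is a section
of $H^{1,0}$. It follows in a few lines from the definition of curvature. When $s$ is the BGG
splitting of $f$, it shows first that $\Pi s$ is the contact vector field of $f$, and then that
$D_0^{\tilde\nabla}f$ is the change of $J$ along this field.

Sections~\ref{sec:prelim} and \ref{sec:parabolic} contain the definitions that enter the theorem.
Section~\ref{sec:killing} writes $D$ as a Lie bracket, and Section~\ref{sec:homology} describes
the target of $D_0^{\tilde\nabla}$. In Section~\ref{sec:proof} we prove \eqref{eq:key} and the
theorem, and then recover the observation of \cite{M22} that the unmodified connection does not
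produce $D$. Apart from the constructions needed to state the theorem, we quote only Kostant's
theorem on Lie algebra homology, which serves to identify the target bundle. No result of
\cite{M22} is assumed.

The idea behind \eqref{eq:key} is due to \v{C}ap \cite[Section 3.2]{C08}, who introduced
$\tilde\nabla$ and proved that $\tilde\nabla s$ is the Lie derivative of $\omega$ along the
vector field on $\cG$ defined by $s$. For normal geometries he interpreted the kernel and the
cokernel of $D_0^{\tilde\nabla}$ in terms of automorphisms and deformations, and he obtained
deformation complexes for torsion-free Lagrangean contact structures and for integrable CR
structures \cite[Sections 3 and 4]{C08}. Matsumoto cites the description of the kernel as
evidence for the theorem before proving it by computation. A Riemannian counterpart, giving the
Killing operator, is in \cite{C26}. Also close to our argument is the work of Wasilewicz
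\cite{W}. For a Legendrean contact structure $H=E\oplus F$, he builds a first \emph{relative}
BGG operator out of Lie brackets, using a partial connection on $TM/F$ that is the Bott
connection when $F$ is involutive. What we add is the remark that \v{C}ap's identity, read
modulo $H^{1,0}$, determines $D_0^{\tilde\nabla}$ completely, whatever the torsion may be.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We use the conventions of \cite[Section 2]{M22}. Let $(M,H)$ be a cooriented contact manifold of
dimension $2n+1$, and let $\theta$ be a positive contact form with Reeb field $T$. A complex
structure $J$ on $H$ is \emph{compatible} if $h(X,Y)=d\theta(X,JY)$ is symmetric and positive
definite on $H$. All tensors and connections are extended complex linearly. In particular, $h$
vanishes on $H^{1,0}\times H^{1,0}$, where $H^{1,0}\subset\C H$ is the $i$-eigenbundle of $J$.

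Given a local frame $\{Z_\alpha\}$ of $H^{1,0}$, let $\{\theta,\theta^\alpha,\theta^{\conj\alpha}\}$
be dual to $\{T,Z_\alpha,Z_{\conj\alpha}\}$. Then
\begin{equation}\label{eq:dtheta}
  d\theta=ih_{\alpha\conj\beta}\,\theta^\alpha\wedge\theta^{\conj\beta},
  \qquad h_{\alpha\conj\beta}=h(Z_\alpha,Z_{\conj\beta}).
\end{equation}
Indices are raised and lowered by $h_{\alpha\conj\beta}$, and parentheses denote symmetrization.

The weighted contact form identifies the density bundle $\Re\cE(1,1)$ with $TM/H$, and we take
this as its definition. Thus $\theta$ turns a density into a function $f$, which is multiplied by
$e^u$ when $\theta$ is; the same rule holds for $h$. The target of $D$ consists of the pairs
$(S,\conj S)$, where $S$ is a symmetric bilinear form on $H^{1,0}$ with values in $\C TM/\C H$.
We record only the component $S_{\alpha\beta}$.

\subsection{The Tanaka--Webster connection}

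The Tanaka--Webster connection $\nabla$ of $\theta$ (see \cite[Section 3]{M14}) makes $T$, $J$
and $h$ parallel. Its connection forms, given by $\nabla Z_\alpha=\omega_\alpha{}^\beta\otimes Z_\beta$,
satisfy
\begin{equation}\label{eq:structure}
  d\theta^{\conj\beta}
  =\theta^{\conj\gamma}\wedge\omega_{\conj\gamma}{}^{\conj\beta}
  +A_\gamma{}^{\conj\beta}\,\theta\wedge\theta^\gamma
  +\tfrac12N^{\conj\beta}{}_{\gamma\sigma}\,\theta^\gamma\wedge\theta^\sigma .
\end{equation}
This equation defines the torsion tensor $A_{\alpha\beta}$, which is symmetric, and the Nijenhuis
tensor $N_{\beta\gamma\sigma}$, which is skew in its last two indices. Evaluating $d(d\theta)=0$
on $Z_\alpha$, $Z_\beta$, $Z_\gamma$ gives
$N_{\alpha\beta\gamma}+N_{\beta\gamma\alpha}+N_{\gamma\alpha\beta}=0$. Hence $N$ cannot be
totally skew at a point unless it vanishes there, that is,
\begin{equation}\label{eq:Nsym}
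  N_{(\alpha\beta)\gamma}=0\quad\Longleftrightarrow\quad N=0.
\end{equation}

\section{The CR Killing operator}\label{sec:killing}

A real vector field $X$ is a \emph{contact vector field} if $[X,Z]$ is a section of $\C H$ for
every section $Z$ of $H^{1,0}$, and hence, by conjugation, for every section $Z$ of $\C H$.
The following standard calculation is that of \cite[Proposition 3.1]{M22}.

\begin{lem}\label{lem:killing}
For each real function $f$ there is exactly one contact vector field $X$ with $\theta(X)=f$, and
\[
  (Df)_{\alpha\beta}=h\bigl([X,Z_{(\alpha}],Z_{\beta)}\bigr).
\]
\end{lem}

\begin{proof}
Write $X=fT+X^\gamma Z_\gamma+X^{\conj\gamma}Z_{\conj\gamma}$. By \eqref{eq:dtheta},
\[
  \theta([X,Z_\beta])=-Z_\beta f-d\theta(X,Z_\beta)=-\nabla_\beta f+iX_\beta .
\]
So $X$ is contact if and only if $X_\beta=-i\nabla_\beta f$, or equivalently
$X^\gamma=i\nabla^\gamma f$. Next, by \eqref{eq:structure},
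\[
  \theta^{\conj\beta}([X,Z_\alpha])
  =-Z_\alpha X^{\conj\beta}-d\theta^{\conj\beta}(X,Z_\alpha)
  =-\nabla_\alpha X^{\conj\beta}-A_\alpha{}^{\conj\beta}f+N^{\conj\beta}{}_{\alpha\gamma}X^\gamma .
\]
Lowering $\conj\beta$ gives
$h([X,Z_\alpha],Z_\beta)=i\nabla_\alpha\nabla_\beta f-A_{\alpha\beta}f+iN_{\beta\alpha\gamma}\nabla^\gamma f$,
whose symmetric part is \eqref{eq:D}.
\end{proof}

The lemma shows that $D$ does not depend on $\theta$. It also gives the geometric meaning of $D$,
because $(\mathcal{L}_XJ)Z_\alpha$ is $2i$ times the $(0,1)$-part of $[X,Z_\alpha]$.

\section{Parabolic geometries, tractor connections, BGG operators}\label{sec:parabolic}

\subsection{Parabolic geometries of CR type}

Index the coordinates of $\C^{n+2}$ by $0,1,\dots,n,\infty$; Greek indices still run from $1$ to
$n$. Let $G=\PSU(n+1,1)$ be the projective unitary group of the form
$z_0\conj{z_\infty}+\sum|z_\alpha|^2+z_\infty\conj{z_0}$, and let $P$ be the stabilizer of the
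$z_0$-axis. Then $\C\g=\mathfrak{sl}(n+2,\C)$. In terms of the matrix units $E_{jk}$, conjugation
with respect to $\g$ is $\conj{E_{jk}}=-E_{k'j'}$, where the prime interchanges $0$ and $\infty$
and fixes the other indices. The grading of $\g$ is given by
\[
  \C\g_{-2}=\langle E_{\infty0}\rangle,\quad
  \C\g_{-1}=\langle E_{\alpha0},E_{\infty\alpha}\rangle,\quad
  \C\g_{1}=\langle E_{0\alpha},E_{\alpha\infty}\rangle,\quad
  \C\g_{2}=\langle E_{0\infty}\rangle,
\]
and $\g_0$ consists of the block diagonal matrices. We put $\p_+=\g_1\oplus\g_2$,
$\p=\g_0\oplus\p_+$, $\g^{-1}=\g_{-1}\oplus\p$, and
\[
  \q=\C\p\oplus\langle E_{10},\dots,E_{n0}\rangle .
\]
Thus $\q$ consists of the matrices in $\C\g$ with last row $(0,\dots,0,*)$. It is the stabilizer
of the hyperplane orthogonal to the $z_0$-axis, and so it is a $P$-invariant subalgebra.

Let $\cG\to M$ be a principal $P$-bundle with a Cartan connection $\omega\in\Omega^1(\cG,\g)$.
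Through $\omega$, each point of the fiber $\cG_x$ gives an isomorphism $T_xM\cong\g/\p$. The
geometry \emph{induces} $(H,J)$ if these isomorphisms carry $H$ to $\g^{-1}/\p$ and $H^{1,0}$ to
$\q/\C\p$. It is \emph{regular} if they also carry the Levi bracket $H\times H\to TM/H$ to the
bracket $\g_{-1}\times\g_{-1}\to\g_{-2}$. Every compatible almost CR structure is induced by a
regular geometry, which is unique up to isomorphism if it is required to be normal \cite{CSch,CS}.
We fix any regular geometry inducing $(H,J)$.

\subsection{Adjoint tractor connections}

A section of the adjoint tractor bundle $\cA M=\cG\times_P\g$ is a $P$-equivariant function
$s\colon\cG\to\g$. The vector field $\xi=\omega^{-1}(s)$ is $P$-invariant and projects to a
vector field $\Pi s$ on $M$; the bundle map $\Pi\colon\cA M\to TM$ is the one induced by
$\g\to\g/\p$. If $\eta$ is a $P$-invariant lift of a local vector field $Y$ on $M$, the
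\emph{adjoint tractor connection} and the \emph{modified adjoint tractor connection} are
\begin{equation}\label{eq:connections}
  \nabla^{\cA}_Ys=\eta(s)+[\omega(\eta),s],\qquad
  \tilde\nabla_Ys=\nabla^{\cA}_Ys+K(\xi,\eta),
\end{equation}
where $K(\xi,\eta)=d\omega(\xi,\eta)+[\omega(\xi),\omega(\eta)]$ is the curvature of $\omega$.

\subsection{BGG operators}

We identify $(\g/\p)^*$ with $\p_+$ by the trace form. (The Killing form is a multiple of it and
leads to the same kernels and images below.) The Kostant codifferential on
$\bigwedge^k\p_+\otimes\g$ is given for $k=1,2$ by
\begin{equation}\label{eq:codifferential}
\begin{gathered}
  \partial^*(U\otimes B)=-[U,B],\\
  \partial^*(U\wedge V\otimes B)=U\otimes[V,B]-V\otimes[U,B]-[U,V]\otimes B.
\end{gathered}
\end{equation}
It induces bundle maps on $\bigwedge^kT^*M\otimes\cA M$, with homology bundles
$\cH_k=\ker\partial^*/\im\partial^*$. Since $[\p_+,\g]=\g^{-1}$, the map $\Pi$ identifies $\cH_0$
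with $TM/H=\Re\cE(1,1)$.

For a regular geometry, every section $f$ of $\cH_0$ has a unique lift $Lf$ to $\cA M$ with
$\partial^*\tilde\nabla Lf=0$ \cite[Sections 2.2 and 3.3]{C08}. By definition, the
\emph{first BGG operator} $D_0^{\tilde\nabla}$ sends $f$ to the class of $\tilde\nabla Lf$ in
$\cH_1$. The same statement and definition apply to $\nabla^{\cA}$ and give an operator
$D_0^{\cA}$.

\section{Lie algebra homology}\label{sec:homology}

We use Kostant's theorem in degree one, in its homological form.

\begin{thm}[{\cite{K}; see also \cite[Section 3.3]{CS}}]\label{thm:kostant}
Let $\mathfrak{l}$ be a complex simple Lie algebra with root vectors $e_a$ and lowest root $\mu$.
Let $\mathfrak{l}_0$ and $\mathfrak{l}_+$ be the Levi factor and the nilradical of a standard
parabolic subalgebra. Then $H_1(\mathfrak{l}_+,\mathfrak{l})$ is a direct sum of irreducible
$\mathfrak{l}_0$-modules, one for each simple root $a$ with $e_a\in\mathfrak{l}_+$. The summand
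for $a$ is generated by the class of $e_a\otimes e_{s_a\mu}$, where $s_a$ is the reflection in $a$.
\end{thm}

The next lemma specifies how $\cH_1$ is identified with the target of $D$.

\begin{lem}\label{lem:homology}
If $\phi\in T^*M\otimes\cA M$ and $\partial^*\phi=0$, then $\Pi\phi$ maps $H$ into $H$. The formula
\begin{equation}\label{eq:projection}
  S_{\alpha\beta}(\phi)=-h\bigl(\Pi\phi(Z_{(\alpha}),Z_{\beta)}\bigr)
\end{equation}
induces an isomorphism
$\cH_1\cong\Re\bigl(\cE_{(\alpha\beta)}(1,1)\oplus\cE_{(\conj\alpha\conj\beta)}(1,1)\bigr)$.
\end{lem}

\begin{proof}
Fix a point of $\cG_x$, so that $T_xM=\g/\p$. Then $\phi$ is the chain
\[
  \sum_\alpha E_{0\alpha}\otimes\phi(E_{\alpha0})
  +\sum_\alpha E_{\alpha\infty}\otimes\phi(E_{\infty\alpha})
  +E_{0\infty}\otimes\phi(E_{\infty0}).
\]
We have
\begin{equation}\label{eq:brackets}
  [E_{0\alpha},E_{\infty0}]=-E_{\infty\alpha},\qquad [E_{\alpha\infty},E_{\infty0}]=E_{\alpha0}.
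\end{equation}
So the $\g_{-1}$-component of $\partial^*\phi$ is
$\sum_\alpha\bigl(\phi(E_{\alpha0})_{\infty0}E_{\infty\alpha}-\phi(E_{\infty\alpha})_{\infty0}E_{\alpha0}\bigr)$,
where the subscripts denote matrix entries. Its vanishing says that $\phi$ maps $\g^{-1}/\p$ into
$\g^{-1}$, which is the first assertion.

As a weighted tensor, $S(\phi)$ does not depend on $\theta$ or on the frame. At $x$ we may
therefore let $i\theta$ be the $(\infty,0)$-entry and take $Z_\alpha=E_{\alpha0}$, so that
$Z_{\conj\alpha}=-E_{\infty\alpha}$. Regularity and
$[E_{\alpha0},-E_{\infty\beta}]=\delta_{\alpha\beta}E_{\infty0}$ give
$h_{\alpha\conj\beta}=\delta_{\alpha\beta}$. Hence $S_{\alpha\beta}(\phi)$ is the symmetrization of
$\phi(E_{\alpha0})_{\infty\beta}$, which is the coefficient of $E_{0\alpha}\otimes E_{\infty\beta}$
in the chain above.

By \eqref{eq:codifferential} and \eqref{eq:brackets}, the only basis elements whose boundaries
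contain such terms are the $E_{0\alpha}\wedge E_{0\beta}\otimes E_{\infty0}$. Their boundaries
$E_{0\beta}\otimes E_{\infty\alpha}-E_{0\alpha}\otimes E_{\infty\beta}$ are skew, so $S$ descends
to $\cH_1$. The chains $c=\sum c_{\alpha\beta}E_{0\alpha}\otimes E_{\infty\beta}$ with
$c_{\alpha\beta}$ symmetric form a $\C\g_0$-module of cycles. This module and its conjugate
contain the two generators $E_{01}\otimes E_{\infty1}$ and $E_{n\infty}\otimes E_{n0}$ given by
Theorem~\ref{thm:kostant}. Every real homology class is therefore represented by some
$c+\conj c$. As $S_{\alpha\beta}(c+\conj c)=c_{\alpha\beta}$, the induced map is bijective.
\end{proof}

\section{Computation of the first BGG operators}\label{sec:proof}

\subsection{The case of the modified adjoint tractor connection}

\begin{prop}\label{prop:key}
For all local sections $s$ of $\cA M$ and $Z$ of $H^{1,0}$,
\[
  \Pi(\tilde\nabla_Zs)\equiv[Z,\Pi s]\mod H^{1,0}.
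\]
\end{prop}

\begin{proof}
Let $\xi=\omega^{-1}(s)$, and let $\eta$ be a $P$-invariant lift of $Z$. Substituting
\[
  K(\xi,\eta)=\xi(\omega(\eta))-\eta(s)-\omega([\xi,\eta])+[s,\omega(\eta)]
\]
into \eqref{eq:connections}, we obtain \v{C}ap's identity
\[
  \tilde\nabla_Zs=\xi(\omega(\eta))+\omega([\eta,\xi]).
\]
The function $\omega(\eta)$ takes values in the fixed vector space $\q$, because $Z$ lies in
$H^{1,0}$. Its derivative $\xi(\omega(\eta))$ then does too, so $\Pi$ maps the first term into
$H^{1,0}$. It maps the second term to $[Z,\Pi s]$, since $\eta$ and $\xi$ project to $Z$ and
$\Pi s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=Lf$ and $X=\Pi s$, so that $\theta(X)=f$ and $\partial^*\tilde\nabla s=0$. For every
section $Z$ of $H^{1,0}$, Lemma~\ref{lem:homology} shows that $\Pi(\tilde\nabla_Zs)$ lies in
$\C H$. By Proposition~\ref{prop:key}, so does $[Z,X]$. Thus $X$ is the contact vector field
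with $\theta(X)=f$. Since $h$ vanishes on $H^{1,0}\times H^{1,0}$, we get
\[
  (D_0^{\tilde\nabla}f)_{\alpha\beta}
  =-h\bigl(\Pi(\tilde\nabla_{Z_{(\alpha}}s),Z_{\beta)}\bigr)
  =h\bigl([X,Z_{(\alpha}],Z_{\beta)}\bigr)
  =(Df)_{\alpha\beta}
\]
from \eqref{eq:projection}, Proposition~\ref{prop:key} and Lemma~\ref{lem:killing}, in that order.
\end{proof}

\begin{rem}\label{rem:signs}
We compare signs with the May 2022 version of \cite{M22}.

(1) Formula (1.2) there has $-iN_{(\alpha\beta)\gamma}\nabla^\gamma f$ as its last term. It thus
differs from the invariant operator \eqref{eq:D} by $-2iN_{(\alpha\beta)\gamma}\nabla^\gamma f$.
When $\theta$ is replaced by $e^u\theta$, the vector $\nabla^\gamma f$ becomes
$\nabla^\gamma f+f\nabla^\gamma u$. By \eqref{eq:Nsym}, the printed expression therefore depends
on $\theta$ unless $N=0$, and so it cannot be a BGG operator. The misprint can be traced to the
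end of the proof of \cite[Proposition 3.1]{M22}, where the two skew indices of $N$ are
interchanged without a change of sign. The operator meant there, which describes trivial
deformations, is \eqref{eq:D}.

(2) The projection onto $\cH_1$ chosen in \cite[Section 5.4]{M22} is $-S$. With that choice,
Theorem~\ref{thm:main} reads
\[
  (D_0^{\tilde\nabla}f)_{\alpha\beta}
  =-i\nabla_{(\alpha}\nabla_{\beta)}f+A_{\alpha\beta}f-iN_{(\alpha\beta)\gamma}\nabla^\gamma f.
\]
This is exactly the formula with which the computation in \cite[Section 7.3]{M22} ends.
\end{rem}

\subsection{The case of the unmodified adjoint tractor connection}

Working modulo $\q$ also explains why the modification is needed: the component
$(D_0^{\cA}f)_{\alpha\beta}$ differentiates $f$ only along $H^{1,0}$, while the last term of
\eqref{eq:D} differentiates it along $H^{0,1}$.

\begin{prop}
If $N\ne0$ at $x\in M$, then $D_0^{\cA}f\ne Df$ at $x$ for some density $f$.
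\end{prop}

\begin{proof}
Take a local section of $\cG$, and let $\tau$ be the pullback of $\omega$. Choose $\theta$ and
$Z_\alpha$ at each point as in the proof of Lemma~\ref{lem:homology}, so that
$\tau(Z_\alpha)\equiv E_{\alpha0}$ modulo $\C\p$. Let $s$ be the lift of $f$ with
$\partial^*\nabla^{\cA}s=0$, viewed as a matrix-valued function; then $s_{\infty0}=if$. The last
row of $\tau(Z_\alpha)$ is $(0,\dots,0,*)$, so for $k\ne\infty$ we have
\[
  (\nabla^{\cA}_{Z_\alpha}s)_{\infty k}
  =Z_\alpha s_{\infty k}+\tau(Z_\alpha)_{\infty\infty}s_{\infty k}
  -\sum_{j\ne\infty}s_{\infty j}\,\tau(Z_\alpha)_{jk}.
\]
For $k=0$ the left-hand side vanishes by Lemma~\ref{lem:homology}, whence
$s_{\infty\alpha}=iZ_\alpha f+c_\alpha f$ with $c_\alpha$ independent of $f$. Taking $k=\beta$ now
shows that $(D_0^{\cA}f)_{\alpha\beta}$ is $iZ_{(\alpha}Z_{\beta)}f$ plus a linear combination of
$f$ and the $Z_\gamma f$. Comparison with \eqref{eq:D} gives
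\[
  (Df-D_0^{\cA}f)_{\alpha\beta}
  =iN_{(\alpha\beta)}{}^{\conj\gamma}Z_{\conj\gamma}f+b_{\alpha\beta}{}^\gamma Z_\gamma f+b_{\alpha\beta}f,
\]
with coefficients independent of $f$. Among real functions with $f(x)=0$, the vector
$(Z_\gamma f)(x)\in\C^n$ is arbitrary. At $x$, the right-hand side is the sum of an antilinear
and a linear function of this vector, and the antilinear part is nonzero by \eqref{eq:Nsym}.
\end{proof}

\end{document}
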